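# The adversarial radius of Gaussian mixtures in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider classification when each class is an arbitrary mixture of normal laws $\mathcal N_d(\mu,\sigma^2I)$ and an adversary may move the observation by $\delta$ in Euclidean norm. Suppose that there are at most $N$ centres and that the Bayes error is at most $e^{-H}$. We construct a classifier whose error stays exponentially small in $H$ up to a radius of order
$$\sigma\min\{H^{1/2},\,H^{3/4}D^{-1/4}\},\qquad D=\min\{d,\log N\}.$$
We then prove that this order is optimal for all $d$, $N$ and $H$: there are mixtures for which, at a constant multiple of this radius, no classifier does appreciably better than guessing. The classifier combines a one-step reduction of the noise level with randomized smoothing. The least favourable mixtures come from a concatenated code. We also show that the worst-case mean area of the Bayes decision boundaries has exact order $D^{1/4}/\sigma$.

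## 1 Introduction

Let $(\mu,L)$ be a random pair consisting of a centre $\mu\in\mathbb R^d$ and a label $L$ in a finite set. We observe
$$Y=\mu+\sigma Z,$$
where $Z\sim\mathcal N_d(0,I)$ is independent of $(\mu,L)$. The only assumption on $(\mu,L)$ is that $\mu$ takes at most $N$ values, with $3\le N\le\infty$. The choice $N=\infty$ means no restriction.

The adversarial risk of a classifier $f$ at radius $\delta$ is
$$R_\delta(f):=\mathbb P\big(f(Y+u)\ne L\text{ for some }\|u\|\le\delta\big).$$
We put $R^*_\delta:=\inf_fR_\delta(f)$, so that $R_0^*$ is the Bayes error. The question we address is how much robustness the noise alone guarantees. For which $\delta$ does a small $R_0^*$ force a small $R_\delta^*$, whatever the mixture?

For two classes with one centre each, $R_\delta^*$ is known exactly. See Bhagoji et al. (2019), Pydi and Jog (2021) and Dobriban et al. (2023). An error $e^{-H}$ then corresponds to a radius of about $\sigma\sqrt{2H}$ in every dimension. Gilmer et al. (2019) use Gaussian isoperimetry to show that robustness implies a small error under noise. Randomized smoothing (Lecuyer et al., 2019; Cohen et al., 2019) gives a converse when the adversary perturbs the centre $\mu$. In our problem the adversary acts after the noise has been added and can exploit its realization.

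When the decision regions are convex, one can use bounds on Gaussian surface area. This area is $O(d^{1/4})$ by Ball (1993), an order that is attained (Nazarov, 2003). It is $O(\sqrt{\log N})$ for polytopes with $N$ facets, by an argument of Nazarov given in Klivans et al. (2008). The Bayes regions of mixtures, however, need not be convex.

For arbitrary mixtures one can combine the bound $\sqrt d/\sigma$ on the mean norm of the score with an inequality between total variation and transport distance, such as that of Bogachev and Shaposhnikov (2015). This leads to the scale $\sigma d^{-1/2}$. Regularity of the full posterior under an arbitrary prior is studied in the recent preprint arXiv:2612.37978. To our knowledge the optimal radius for general mixtures has not been determined before, nor has it been shown to tend to zero with the dimension.

We determine this radius up to absolute constants. Set
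$$D:=\min\{d,\log N\},\qquad r_D(H):=\min\{H^{1/2},\,H^{3/4}D^{-1/4}\}.$$
Theorem 1 states that $R_0^*\le e^{-H}$ implies $R_\delta^*\le 8e^{-H/4}$ for $\delta\le\sigma r_D(H)/11$. Theorem 2, which requires most of the work, gives two equally likely classes with
$$R_0^*\le e^{-H}\qquad\text{and}\qquad R_\delta^*\ge\tfrac12-e^{-H}\quad\text{for }\delta\ge C\sigma r_D(H).$$
Thus two Gaussian mixtures can be almost perfectly distinguishable, and yet a perturbation whose total length is far below the noise level of a single coordinate defeats every classifier.

Section 2 constructs the robust classifier and Section 3 states the two theorems. Section 4 builds the least favourable mixtures. In Section 5 we treat the area of decision boundaries. A discussion follows in Section 6, and all proofs are collected in Section 7.

### 1.1 Notation

By scaling we take $\sigma=1$ unless another variance is specified. We write $\gamma_s:=\mathcal N(0,sI)$, with density $\varphi_s$, and $\Phi$ for the standard normal distribution function. The norm $\|\cdot\|$ is Euclidean, and $\mathrm{TV}(P,Q):=\sup_A|P(A)-Q(A)|$. Classifiers are Borel maps, so the event defining $R_\delta(f)$ is universally measurable. Note that $D\ge1$ and
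$$r_D^2(H)=H\min\{1,\sqrt{H/D}\}.$$

## 2 Trading noise for robustness

### 2.1 A one-step reduction of the noise level

Fix $0<h\le1/2$ and suppose that we see $\tilde Y\sim\mathcal N_d(\mu,(1+h)I)$. We want to imitate an observation of variance one. With an independent $W\sim\gamma_1$, let
$$U:=\tilde Y+\sqrt{1+h}\,W,\qquad V:=\tilde Y-\sqrt{1+h}\,W.$$
Given $\mu$, these vectors are independent with law $\mathcal N_d(\mu,2(1+h)I)$. We shrink $V$ and correct the resulting bias by means of an initial estimator $\hat\mu=\hat\mu(U)$:
$$\hat Y:=\tfrac12\big\{U+\rho V+(1-\rho)\hat\mu\big\},\qquad\rho:=\sqrt{\frac{1-h}{1+h}}.\tag{1}$$

The splitting is that of Rasines and Young (2023). That a little extra information can be imitated is known from Mammen (1986) and Axelrod et al. (2024). The decomposition below, into an exactly normal term and a small multiple of the initial error, is of the kind used for de-sparsified estimators (Zhang and Zhang, 2014; van de Geer and Stucky, 2015).

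**Lemma 1.** *For fixed $\mu$ we have $\hat Y=\mu+Z_0+\mathrm{rem}$, with $Z_0\sim\gamma_1$ and $\|\mathrm{rem}\|\le h\|\hat\mu-\mu\|/2$. For every Borel set $E$ and every $\Lambda>0$,*
$$\mathbb P(\hat Y\in E)\le\mathbb P(\|\hat\mu-\mu\|^2>\Lambda)+e^{h^2\Lambda/2}\,\mathbb P(\mu+Z\in E)^{1/2}.\tag{2}$$
*The total variation distance between the laws of $\hat Y$ and $\mu+Z$ is at most $h\,\mathbb E\|\hat\mu-\mu\|/\sqrt{2\pi}$.*

We take $\hat\mu:=U$ if $D=d$. Otherwise we let $\hat\mu$ be a centre nearest to $U$.

**Lemma 2.** *For this choice, every centre $\mu$ and every $t\ge0$,*
$$\mathbb P\big(\|\hat\mu-\mu\|^2>24(D+t)\big)\le e^{-t}.$$
*The total variation distance in Lemma 1 is then at most $3h\sqrt D$.*

### 2.2 The smoothed classifier

Lemma 1 makes room for some additional noise, which we spend on randomized smoothing.

**Definition 1.** Let $\tilde Y:=Y+\sqrt h\,W'$ with an independent $W'\sim\gamma_1$, and compute $\hat Y$ from (1). For a classifier $f$, put
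$$\phi_\ell(y):=\mathbb P\big(f(\hat Y)=\ell\mid Y=y\big),$$
the probability being over $W$ and $W'$. The *smoothed classifier* $\hat f(y)$ is the first label that maximizes $\phi_\ell(y)$.

**Lemma 3.** *For every $\delta\ge0$ we have $R_\delta(\hat f)\le4e^{\delta^2/h}\,\mathbb P(f(\hat Y)\ne L)$. If there are two labels, then also*
$$R_\delta^*\le\mathbb P(f(\hat Y)\ne L)+\delta/\sqrt{2\pi h}.$$

## 3 The optimal radius

### 3.1 The guarantee

**Theorem 1.** *Let $H\ge1$ and let $f$ be a classifier with $R_0(f)\le e^{-H}$. Take $h:=\min\{1,\sqrt{H/D}\}/14$ in Definition 1. Then*
$$R_\delta(\hat f)\le8e^{-H/4}\qquad\text{for all }\delta\le r_D(H)/11.$$
*If there are two labels, then whatever the size of the Bayes error,*
$$R_\delta^*\le R_0^*+2(\delta D^{1/4})^{2/3}\qquad\text{for all }\delta\ge0.\tag{3}$$

The first bound does not depend on the number of labels. With the choice $\hat\mu=U$, the construction needs only black-box access to $f$ and no knowledge of the centres.

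### 3.2 The main result

The radius in Theorem 1 cannot be improved by any method.

**Theorem 2.** *There is an absolute constant $C$ with the following property. For all $d\ge1$, $N\ge3$ and $H\ge1$ there is a model in $\mathbb R^d$, with two equally likely labels and at most $N$ centres, such that*
$$R_0^*\le e^{-H}\qquad\text{and}\qquad R_\delta^*\ge\tfrac12-e^{-H}\quad\text{for all }\delta\ge C\,r_D(H).$$

**Asymptotics.** Consider two labels and let $D\to\infty$. If $\delta=o(D^{-1/4})$, then (3) gives $R_\delta^*-R_0^*\to0$ uniformly over all mixtures. If $\delta D^{1/4}\to\infty$, then Theorem 2 with $H\to\infty$ slowly gives mixtures for which $R_0^*\to0$ and $R_\delta^*\to1/2$. A radius of the order of the noise level is guaranteed exactly when $H$ is at least of order $D^{1/3}$.

## 4 Theory for the least favourable mixtures

We look for two mixtures $P$ and $Q$ that are nearly singular but become indistinguishable after a very small increase of the noise. This alone is not enough. We also need a moderate likelihood ratio and a product structure for $Q$. The next lemma shows how these properties combine.

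### 4.1 From robustness back to noise

**Lemma 4.** *Let $\pi$ be the law of a random vector made up of independent blocks, each of squared norm at most $n$. Let $Q:=\pi*\gamma_s$, and let $P$ be a probability measure with $F:=dP/dQ\in L_2(Q)$. For $h>0$ define*
$$\Delta:=\mathrm{TV}(P*\gamma_h,Q*\gamma_h),\qquad K^2:=h\exp(hn/s^2).$$
*If $P$ and $Q$ are the laws of two equally likely classes, then*
$$1-2R_\delta^*\le\Delta+2\|F\|_{L_2(Q)}\exp\Big(-\frac{\delta^2}{4K^2}\Big).\tag{4}$$
*Moreover, every smooth $\phi:\mathbb R^d\to[0,1]$ satisfies*
$$\mathbb E_P\phi-\mathbb E_Q\phi\le\Delta+2\|F\|_{L_2(Q)}\Big(\sqrt{\pi/2}\;K\,\mathbb E_Q\|\nabla\phi\|\Big)^{1/2}.\tag{5}$$

We will apply this with $n\asymp\sqrt{D/H}$, $h\asymp1/n$ and $\log\|F\|_{L_2(Q)}=O(H)$. The critical value of $\delta^2$ in (4) is then of order $Hh\asymp r_D^2(H)$.

### 4.2 The inner code

Let $\mathcal C\subset\{-1,1\}^n$, let $X$ be uniform on $\mathcal C$, and observe $X+\sqrt s\,Z$. Write $w_x=w_{x,s}$ for the posterior probability of $x\in\mathcal C$. We measure the concentration of the posterior in two ways:
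$$a(s):=\mathbb E\sum_xw_x^2,\qquad b(s):=\mathbb E\sum_x\psi(w_x),\qquad\psi(w):=\big(1-\sqrt{1-w}\big)^2.$$
Here $0\le b\le a\le1$. The function $a$ will control chi-squared distances and $b$ will control the Hellinger affinity.

**Lemma 5.** *There are absolute constants $n_0$, $\lambda>0$ and $0<c_0\le1$ such that the following holds for every $n\ge n_0$, with $h:=\lambda/n$. There exist $\mathcal C\subset\{-1,1\}^n$ and $s\in[1/2,2]$ for which*
$$g:=b(s)-a(s+h)\ge c_0/\sqrt n\qquad\text{and}\qquad a(s)-a(s+h)\le2g.$$

The code operates at capacity, so $a$ drops by a constant over a window of width $O(n^{-1/2})$. Its minimum distance is linear in $n$, which makes the area between the graphs of $a$ and $b$ only $O(1/n)$.

### 4.3 The outer code

The centres of the first class are uniform on $\mathcal C^k$. For the second class we mix many product sets, each obtained by deleting a small random fraction of $\mathcal C$ in every block.

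Deletion is used because all surviving words have the same likelihood ratio. Every block that can be decoded therefore contributes almost the same small amount of evidence. This keeps the fluctuations of the overall likelihood ratio small.

**Lemma 6.** *Let $\mathcal C,s,h,g$ be as in Lemma 5. Let $J\ge24$, let $k$ be an integer with $kg^2\ge8J$, and put $\omega:=e^{-J/8}$. Let $\pi_0$ be uniform on $\mathcal C^k$. There is a probability measure $\pi_1$ on $\mathcal C^k$ such that $Q:=\pi_0*\gamma_s$, $P:=\pi_1*\gamma_s$ and $F:=dP/dQ$ satisfy*
$$\int\sqrt F\,dQ\le7\omega,\qquad\|F\|_{L_2(Q)}\le4\omega^{-7},\qquad\mathrm{TV}(P*\gamma_h,Q*\gamma_h)\le2\omega.$$

Concatenation is due to Forney (1966). The approximation of an output law by a random code is the soft covering argument of Wyner (1975) and Han and Verdú (1993).

## 5 The area of decision boundaries

Let $L\in\{0,1\}$, let $p$ be the density of $Y$, and let $\eta(y):=\mathbb P(L=1\mid Y=y)$. The Bayes rules for the various misclassification costs are the sets $\{\eta>t\}$. By the coarea formula their mean boundary area is
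$$\mathcal A:=\int_0^1\int_{\{\eta=t\}}p\,d\mathcal H^{d-1}\,dt=\mathbb E\|\nabla\eta(Y)\|.$$

**Theorem 3.** *Every model with two labels satisfies*
$$\mathcal A^2\le\mathbb E\|\nabla\eta(Y)\|^2\le3\sqrt D.$$
*For all $d\ge1$ and $N\ge3$ there is a model with $\mathcal A\ge cD^{1/4}$, where $c>0$ is an absolute constant.*

The exponent $1/4$ of Ball and Nazarov thus reappears for mixtures, without any convexity.

## 6 Discussion

For arbitrary Gaussian mixtures, the worst-case tolerance to an adversary is governed by the tolerance to additional noise. An error $e^{-H}$ survives an extra variance $h\asymp\min\{1,\sqrt{H/D}\}$, and this variance buys a radius of order $\sqrt{Hh}$. Theorem 2 shows that both steps can be tight at the same time.

For two equally likely classes, $1-2R_\delta^*$ is the smallest value of $\mathbb P(\|Y-Y'\|>2\delta)$ over all couplings of the two class laws (Bhagoji et al., 2019; Pydi and Jog, 2021). Theorem 2 therefore gives unit-variance Gaussian mixtures at total variation distance at least $0.99$ that can be coupled within $O(d^{-1/4})$ with probability $0.99$.

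The quantity $D$ enters the upper bounds only through the error of the initial estimator. For structured centres, such as sparse vectors or low-rank matrices, it can be replaced by any number $D\ge1$ for which the tail bound of Lemma 2 holds.

Our results concern orders of magnitude. We have not found the optimal constants, and we do not claim that the power $2/3$ in (3) is the best one when $\delta D^{1/4}\to0$. The mixtures of Theorem 2 are obtained by a probabilistic argument, and an explicit construction would be of interest.

## 7 Proofs

We repeatedly use two facts about $\mathcal N(m,vI)$ and $\mathcal N(m',vI)$. Their likelihood ratio has second moment $\exp(\|m-m'\|^2/v)$. Their total variation distance is at most $\|m-m'\|/\sqrt{2\pi v}$.

### 7.1 Proofs for the construction in Section 2

**Proof of Lemma 1.** Put
$$Z_0:=\tfrac12\{(U-\mu)+\rho(V-\mu)\},\qquad\mathrm{rem}:=\tfrac12(1-\rho)(\hat\mu-\mu).$$
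The vector $Z_0$ is centred normal with covariance $\frac12(1+h)(1+\rho^2)I=I$. The bound on the remainder follows from $\rho=(1-h)/\sqrt{1-h^2}\ge1-h$.

Given $U$, both $\hat Y$ and $\mu+Z_0$ are normal with covariance $vI$, where $v=(1-h)/2\ge1/4$. Their means differ by $\mathrm{rem}$. This proves the total variation bound.

On the event $\|\hat\mu-\mu\|^2\le\Lambda$ we have $\|\mathrm{rem}\|^2/v\le h^2\Lambda$. The Cauchy–Schwarz inequality then gives
$$\mathbb P(\hat Y\in E\mid U)\le e^{h^2\Lambda/2}\,\mathbb P(\mu+Z_0\in E\mid U)^{1/2}.$$
Take expectations and apply Jensen's inequality to get (2). ∎

**Proof of Lemma 2.** The coordinates of $U-\mu$ have variance at most $3$. If $\hat\mu=U$, then
$$\mathbb P(\|\hat\mu-\mu\|^2>\Lambda)\le e^{-\Lambda/12}\,\mathbb Ee^{\|Z\|^2/4}=2^{d/2}e^{-\Lambda/12}.$$
In the other case, a given centre $\mu'$ is at least as close to $U$ as $\mu$ with probability at most $\exp(-\|\mu'-\mu\|^2/24)$. The union bound gives $Ne^{-\Lambda/24}$. Both bounds are at most $e^{-t}$ for $\Lambda=24(D+t)$.

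It follows that $\mathbb E\|\hat\mu-\mu\|^2\le24(D+1)\le48D$. Finally, $\sqrt{48/(2\pi)}<3$. ∎

**Proof of Lemma 3.** We can write $1-\phi_\ell(y)=\mathbb E\,\chi_\ell(y+\sqrt h\,W')$ for a function $\chi_\ell$ with values in $[0,1]$. If $\hat f(y+u)\ne\ell$ for some $\|u\|\le\delta$, then
$$\tfrac12\le1-\phi_\ell(y+u)\le e^{\delta^2/(2h)}\big(1-\phi_\ell(y)\big)^{1/2},$$
by the Cauchy–Schwarz inequality. Hence $1-\phi_\ell(y)\ge e^{-\delta^2/h}/4$. Since $\mathbb E[1-\phi_L(Y)]=\mathbb P(f(\hat Y)\ne L)$, Markov's inequality proves the first claim.

Now let the labels be $0$ and $1$. The function $\phi_1$ changes by at most $\tau:=\delta/\sqrt{2\pi h}$ over a distance $\delta$. Consider the classifier $1\{\phi_1>t\}$. When $L=0$ it can be made to err only if $t<\phi_1(Y)+\tau$. When $L=1$ it can be made to err only if $t\ge\phi_1(Y)-\tau$. The average of its adversarial risk over $t\in(0,1)$ is therefore at most $\mathbb E[1-\phi_L(Y)]+\tau$. ∎

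### 7.2 Proof of the guarantee in Subsection 3.1

**Proof of Theorem 1.** Let $\Lambda:=24(D+H)$. Our choices of $h$ and $\delta$ give
$$\frac{h^2\Lambda}2\le\frac{24H}{196}\le\frac H8,\qquad\frac{\delta^2}h\le\frac{14H}{121}\le\frac H8.$$
Apply (2) conditionally on $(\mu,L)$ with $E=\{f\ne L\}$. Lemma 2 and Jensen's inequality yield
$$\mathbb P(f(\hat Y)\ne L)\le e^{-H}+e^{H/8}e^{-H/2}\le2e^{-3H/8}.$$
By Lemma 3, $R_\delta(\hat f)\le8e^{-H/4}$.

For (3), put $x:=\delta D^{1/4}$. We may assume that $0<x\le1$. Take $h:=x^{2/3}/(6\sqrt D)$ and let $f$ be the Bayes rule. Lemmas 2 and 3 give
$$R_\delta^*-R_0^*\le3h\sqrt D+\frac\delta{\sqrt{2\pi h}}=\Big(\frac12+\sqrt{\frac3\pi}\Big)x^{2/3}\le2x^{2/3}.\qquad∎$$

### 7.3 Proofs for the least favourable mixtures in Section 4

**Proof of Lemma 4.** Let $\tilde Y:=Y+\sqrt h\,W$ with an independent $W\sim\gamma_1$. We also write $P$ and $Q$ for the joint laws of $(Y,\tilde Y)$. Their likelihood ratio is $F(Y)$.

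*Step 1. Under $Q$, the conditional law of $Y$ given $\tilde Y$ is the image of $\gamma_1$ under a smooth $K$-Lipschitz map.*

Write $Y=X+\sqrt s\,Z$, where $X$ is the vector with independent blocks. Given $\tilde Y=z$, the blocks of $X$ are still independent, and
$$Y=\frac{sz}{s+h}+\sqrt v\,(\xi+G),\qquad v:=\frac{sh}{s+h}\le h,\qquad\xi:=\frac{hX}{(s+h)\sqrt v}.$$
Here $G\sim\gamma_1$ is independent of $\xi$. Every block of $\xi$ has squared norm at most $B:=hn/s^2$.

We use the flow argument of Kim and Milman (2012) and Mikulincer and Shenfeld (2023). For $0\le t\le1$, the laws of $t\xi+G$ solve the continuity equation with the smooth bounded velocity field
$$m_t(x):=\mathbb E[\xi\mid t\xi+G=x].$$
Its Jacobian is $t\,\mathrm{Cov}(\xi\mid t\xi+G=x)$. This matrix is block diagonal, so its operator norm is at most $tB$. The flow of $m_t$ therefore carries $\gamma_1$ to the law of $\xi+G$, and it is $e^{B/2}$-Lipschitz by Grönwall's inequality. Since $ve^B\le K^2$, Step 1 follows.

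*Step 2. Proof of (4).*

Give $Q$ the label $0$ and $P$ the label $1$, and fix a classifier $f$. Let $A_\ell$ be the closure of the set of $y$ such that $f=\ell$ on the closed ball of radius $\delta$ around $y$. The sets $A_0$ and $A_1$ are at distance at least $2\delta$, and
$$1-2R_\delta(f)\le Q(Y\in A_0)+P(Y\in A_1)-1.$$
Their preimages under the map of Step 1 are at distance at least $2\delta/K$. By the Gaussian isoperimetric inequality, for every $z$,
$$\min_{\ell\in\{0,1\}}Q(Y\in A_\ell\mid\tilde Y=z)\le\Phi(-\delta/K)\le\beta:=e^{-\delta^2/(2K^2)}.$$
Let $S:=\{z:Q(Y\in A_1\mid\tilde Y=z)\le\beta\}$. Then $Q(Y\in A_0,\tilde Y\notin S)\le\beta$. By the Cauchy–Schwarz inequality,
$$P(Y\in A_1,\tilde Y\in S)\le\|F\|_{L_2(Q)}\sqrt\beta.$$
Consequently
$$Q(Y\in A_0)+P(Y\in A_1)\le Q(\tilde Y\in S)+P(\tilde Y\notin S)+\beta+\|F\|_{L_2(Q)}\sqrt\beta.$$
The first two terms on the right add up to at most $1+\Delta$. As $\beta\le1\le\|F\|_{L_2(Q)}$, we obtain (4).

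*Step 3. Proof of (5).*

Put $\bar\phi(\tilde Y):=\mathbb E_Q[\phi(Y)\mid\tilde Y]$. Pisier's (1986) inequality states that $\mathbb E|u(G)-\mathbb Eu(G)|\le\sqrt{\pi/2}\,\mathbb E\|\nabla u(G)\|$ for smooth $u$ and $G\sim\gamma_1$. Together with Step 1 it gives
$$\zeta:=\mathbb E_Q|\phi(Y)-\bar\phi(\tilde Y)|\le\sqrt{\pi/2}\;K\,\mathbb E_Q\|\nabla\phi\|.$$
Since $|\phi-\bar\phi|\le1$, we have $\zeta\le\sqrt\zeta$ and $\mathbb E_P|\phi-\bar\phi|\le\|F\|_{L_2(Q)}\sqrt\zeta$. Also $\mathbb E_P\bar\phi-\mathbb E_Q\bar\phi\le\Delta$. Adding the three bounds proves (5). ∎

**Proof of Lemma 5.**

*Step 1. A differentiation formula.*

Put $q_x:=\varphi_s(\cdot-x)/|\mathcal C|$ and $q:=\sum_xq_x$, so that $w_x=q_x/q$. Both $q_x$ and $q$ solve the heat equation in $s$. Integration by parts gives the de Bruijn-type identity
$$\frac d{ds}\,\mathbb E\,\chi(w_x)=-\frac12\,\mathbb E\big[\chi''(w_x)\|\nabla w_x\|^2\big].\tag{6}$$
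We use it for $\chi(w)=w^2$, $\chi(w)=w\log w$ and $\chi=\psi$. The operations are justified because $q_x$, $q$ and $q-q_x$ are finite Gaussian mixtures whose logarithmic derivatives grow at most polynomially. For $\psi$, note that $q\,\psi(w_x)=2q-q_x-2\sqrt{q(q-q_x)}$. In particular $a$ and $b$ are non-increasing.

*Step 2. Choice of the code.*

We follow the classical arguments of Shannon (1957) and Wolfowitz (1957). Let $\nu_s$ be the density of the observation when the input is uniform on $\{-1,1\}^n$, and let
$$i_s(x,y):=\log\frac{\varphi_s(y-x)}{\nu_s(y)}.$$
The variable $T_s:=i_s(x,x+\sqrt s\,Z)$ has a law that does not depend on $x$. It is a sum of $n$ i.i.d. terms, whose variance is bounded for $s\in[1/2,2]$.

The mean $I(s)\in(0,\log2)$ of these terms is the mutual information for a single uniform sign. By (6) with $\chi(w)=w\log w$, the derivative $I'$ is continuous and strictly negative. Put
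$$N_0:=\lceil e^{nI(1)}\rceil,\qquad s_\pm:=1\pm\kappa/\sqrt n.$$
By Chebyshev's inequality we can fix an absolute constant $\kappa$ such that, for large $n$,
$$\mathbb P(T_{s_-}\le\log N_0+\sqrt n)\le\tfrac1{32},\qquad\mathbb P(T_{s_+}>\log N_0-\sqrt n)\le\tfrac1{32}.$$
Fix also $\theta\in(0,1/2)$ whose binary entropy $\mathsf h(\theta)$ is less than $\log2-I(1)$.

Draw $2N_0$ independent uniform words $x_m$. At variance $s_-$, decode to the unique word whose value of $i_{s_-}$ exceeds $\log N_0+\sqrt n$. Let $e_m$ be the probability that this fails when $x_m$ is sent. Reset $e_m:=1$ if another word lies within Hamming distance $\theta n$ of $x_m$.

For a uniform word $x'$ and any $y$ we have $\mathbb Ee^{i_s(x',y)}=1$. Markov's inequality and the union bound therefore give
$$\mathbb Ee_m\le\tfrac1{32}+2e^{-\sqrt n}+2N_0\,2^{-n}e^{n\mathsf h(\theta)}\le\tfrac1{16}$$
for large $n$. Some realization thus has at least $N_0$ words with $e_m\le1/8$. Let $\mathcal C$ consist of $N_0$ of them. Its minimum Hamming distance exceeds $\theta n$.

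The optimal probability of correct decoding is $\mathbb E\max_xw_x$, and
$$(\mathbb E\max_xw_x)^2\le a\le\mathbb E\max_xw_x.$$
At variance $s_-$ this probability is at least $7/8$. At variance $s_+$, any decoder with disjoint regions $E_x$ succeeds with probability at most
$$\mathbb P(T_{s_+}>\log N_0-\sqrt n)+e^{-\sqrt n}\sum_x\int_{E_x}\nu_{s_+}\le\tfrac1{32}+e^{-\sqrt n}.$$
For large $n$ we conclude that
$$a(s_-)\ge\tfrac34,\qquad a(s_+)\le\tfrac14.\tag{7}$$

*Step 3. Comparison of $a$ and $b$.*

Let $\bar x$ be the posterior mean of $X$ conditioned on $X\ne x$. Then
$$\nabla w_x=w_x(1-w_x)(x-\bar x)/s.$$
The minimum distance gives $\langle x,x-\bar x\rangle\ge2\theta n$, and hence $\|x-\bar x\|^2\ge4\theta^2n$. Since $\psi''(w)=\frac12(1-w)^{-3/2}$, identity (6) yields
$$-b'(s)\ge\frac{\theta^2n}{s^2}\,\mathbb E\sum_xw_x^2\sqrt{1-w_x}.$$
On the other hand, $\psi(w)=w^2/(1+\sqrt{1-w})^2$, so that
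$$0\le w^2-\psi(w)\le2w^2\sqrt{1-w}.$$
Therefore $a-b\le-8b'/(\theta^2n)$ for $s\le2$. As $0\le b\le1$,
$$\int_{1/2}^2(a-b)\,ds\le\frac8{\theta^2n}.\tag{8}$$

*Step 4. Choice of $s$.*

Let $\lambda:=64/\theta^2$ and $h:=\lambda/n$. Put
$$u(s):=a(s)-a(s+h),\qquad e(s):=a(s)-b(s).$$
For large $n$, the interval $\mathcal I:=[s_--h,s_+]$ lies in $[1/2,2]$ and has length at most $3\kappa/\sqrt n$. By (7) and monotonicity,
$$\int_{\mathcal I}u=\int_{s_--h}^{s_-}a-\int_{s_+}^{s_++h}a\ge\frac h2.$$
By (8), $\int_{\mathcal I}2e\le h/4$. Hence some $s\in\mathcal I$ satisfies
$$u(s)-2e(s)\ge\frac{\lambda}{12\kappa\sqrt n}.$$
For this $s$, the number $g=u(s)-e(s)$ satisfies $g\ge u(s)-2e(s)$ and $2g\ge u(s)$. Take $c_0:=\min\{1,\lambda/(12\kappa)\}$. ∎

**Proof of Lemma 6.** Put $\varepsilon:=J/(kg)$. The assumption gives $\varepsilon\le g/8\le1/8$, so that
$$k\varepsilon g=J,\qquad2k\varepsilon^2\le J/4,\qquad-\log(1-\varepsilon)\le\frac\varepsilon{1-\varepsilon}\le\varepsilon+2\varepsilon^2.$$
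Let
$$M:=\Big\lceil\exp\Big(k\varepsilon\,\frac{a(s+h)+b(s)}2\Big)\Big\rceil.$$
Take independent Bernoulli variables $B_{mjx}$ with mean $1-\varepsilon$, for $m\le M$, $j\le k$ and $x\in\mathcal C$. Define a random measure on $\mathcal C^k$ by
$$\tilde\pi(x_1,\dots,x_k):=\pi_0(x_1,\dots,x_k)\,\frac1M\sum_{m=1}^M\prod_{j=1}^k\frac{B_{mjx_j}}{1-\varepsilon}.$$
For $t>0$, the density of $\tilde\pi*\gamma_t$ with respect to $Q_t:=\pi_0*\gamma_t$ is
$$\tilde F_t(y)=\frac1M\sum_m\prod_j\ell_{mj}(y_j),\qquad\ell_{mj}(y_j):=\frac1{1-\varepsilon}\sum_xw_{x,t}(y_j)B_{mjx}.$$
In the rest of this proof, $\mathbb E_B$ denotes expectation over the Bernoulli variables.

*Second moments.* We have
$$\mathbb E_B\ell_{mj}=1,\qquad\mathbb E_B\ell_{mj}^2=1+\frac\varepsilon{1-\varepsilon}\sum_xw_{x,t}^2.$$
The $M$ products are independent, and so are the blocks under $Q_t$. Hence
$$\mathbb E_B\int(\tilde F_t-1)^2dQ_t\le\frac1M\Big(1+\frac{\varepsilon\,a(t)}{1-\varepsilon}\Big)^k\le\frac1M\exp\big(k\varepsilon a(t)+J/4\big).$$
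For $t=s+h$ this is at most $e^{-J/2+J/4}=\omega^2$. For $t=s$, Lemma 5 gives
$$a(s)-\frac{a(s+h)+b(s)}2=a(s)-a(s+h)-\frac g2\le\frac{3g}2,$$
so the bound is at most $e^{7J/4}=\omega^{-14}$.

*The affinity.* The function
$$\chi(w):=1-\sqrt{1-w}=\tfrac12\big(w+\psi(w)\big)$$
is convex and vanishes at zero, so it is superadditive on $[0,1]$. Applying this to the posterior weights of the deleted words gives
$$\Big(\sum_xw_xB_{mjx}\Big)^{1/2}\le1-\sum_x(1-B_{mjx})\,\chi(w_x).$$
At variance $s$, the mean of $\sqrt{\ell_{mj}}$ over the Bernoulli variables and the observation is therefore at most
$$\frac{1-\varepsilon(1+b(s))/2}{\sqrt{1-\varepsilon}}\le\exp\Big(-\frac{\varepsilon\,b(s)}2+\varepsilon^2\Big).$$
We now use the subadditivity of the square root, and the fact that rounding up at most doubles $M$. This gives
$$\mathbb E_B\int\sqrt{\tilde F_s}\,dQ_s\le\sqrt M\exp\Big(-\frac{k\varepsilon\,b(s)}2+\frac J8\Big)\le\sqrt2\,\omega.$$

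*Selection and normalization.* By Markov's inequality, there is a realization in which each of the three integrals is at most four times the bound on its mean. For this realization,
$$\|\tilde F_{s+h}-1\|_{L_2(Q_{s+h})}\le2\omega,\qquad\|\tilde F_s-1\|_{L_2(Q_s)}\le2\omega^{-7},\qquad\int\sqrt{\tilde F_s}\,dQ_s\le6\omega.$$
The total mass of $\tilde\pi$ is $\varrho=\int\tilde F_{s+h}\,dQ_{s+h}$. It satisfies $|\varrho-1|\le2\omega\le1/4$.

Put $\pi_1:=\tilde\pi/\varrho$, so that $F=\tilde F_s/\varrho$. The first two claims follow from $\varrho\ge3/4$. For the third,
$$\mathrm{TV}(P*\gamma_h,Q*\gamma_h)\le\frac12\int|\tilde F_{s+h}-1|\,dQ_{s+h}+\frac12|\varrho-1|\le2\omega.\qquad∎$$

### 7.4 Proof of the main result in Subsection 3.2

**Proof of Theorem 2.** Put $n:=\lfloor(c_0/20)\sqrt{D/H}\rfloor$.

Suppose first that $n<n_0$. Then $D/H$ is bounded by an absolute constant, so $r_D(H)$ is at least a constant multiple of $\sqrt H$. Take one centre per class, at $\pm\sqrt{2H}\,e_1$. Then $R_0^*=\Phi(-\sqrt{2H})\le e^{-H}$. For $\delta\ge\sqrt{2H}$ the adversary can shift both classes to $\gamma_1$, and so $R_\delta^*=1/2$.

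Now suppose that $n\ge n_0$, which implies $D\ge H$. Let
$$k:=\lfloor D/n\rfloor\ge\frac D{2n},\qquad J:=8(H+2)\le24H.$$
With $g$ from Lemma 5 we have
$$kg^2\ge\frac{c_0^2D}{2n^2}\ge200H\ge8J.$$
So Lemma 6 applies, with $\omega=e^{-H-2}$. Its mixtures have at most $2^{kn}\le N$ centres, in dimension $kn\le d$. Append $d-kn$ zero coordinates to each centre. This changes none of the three quantities in Lemma 6, and the blocks remain independent with squared norm at most $n$.

The Bayes error satisfies
$$R_0^*=\frac12\int\min(F,1)\,dQ\le\frac12\int\sqrt F\,dQ\le\frac72\,\omega\le e^{-H}.$$
In Lemma 4 we have $K^2\le\lambda e^{4\lambda}/n$, because $h=\lambda/n$ and $s\ge1/2$. If $\delta^2\ge4K^2J$, then $\exp(-\delta^2/(4K^2))\le\omega^8$, and (4) gives
$$1-2R_\delta^*\le2\omega+8\omega^{-7}\omega^8=10\,\omega.$$
Thus $R_\delta^*\ge1/2-5\omega\ge1/2-e^{-H}$.

Finally, divide the observation by $\sqrt s$ to obtain unit noise variance. The condition on the radius becomes $\delta^2\ge4K^2J/s$. Since $n\ge(c_0/40)\sqrt{D/H}$, the right-hand side is at most
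$$C^2H\sqrt{H/D}=C^2r_D^2(H)$$
for an absolute constant $C$. ∎

### 7.5 Proof of the result on decision boundaries in Section 5

**Proof of Theorem 3.** Let $\tilde Y:=Y+\sqrt h\,W'$ and $\eta_h(y):=\mathbb P(L=1\mid\tilde Y=y)$. Since $\eta(Y)=\mathbb E[L\mid Y,\tilde Y]$,
$$\mathbb E\big(\eta(Y)-\eta_h(\tilde Y)\big)^2=\mathbb E\big(L-\eta_h(\tilde Y)\big)^2-\mathbb E\big(L-\eta(Y)\big)^2.$$
The variable $\eta(\hat Y)$ is a randomized predictor based on $\tilde Y$. Its mean squared error is therefore at least that of $\eta_h(\tilde Y)$. The loss takes values in $[0,1]$, so Lemma 2 bounds the right-hand side by $3h\sqrt D$.

The map $(h,y)\mapsto\eta_h(y)$ is smooth. Hence, pointwise as $h\downarrow0$,
$$h^{-1/2}\big(\eta_h(Y+\sqrt h\,W')-\eta(Y)\big)\to\langle\nabla\eta(Y),W'\rangle.$$
Fatou's lemma gives $\mathbb E\|\nabla\eta(Y)\|^2\le3\sqrt D$.

For the lower bound, the centres $\pm e_1$ suffice when $D$ is below any fixed constant. For larger $D$, take the concatenated model from the proof of Theorem 2 with $H=3$, before rescaling. The labels are equally likely, so
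$$\mathbb E_P\eta-\mathbb E_Q\eta=1-4\,\mathbb E[\eta(1-\eta)]\ge1-4R_0^*\ge\tfrac12.$$
In (5) we have $\Delta\le2e^{-5}$ and $\|F\|_{L_2(Q)}\le4e^{35}$. Taking $\phi=\eta$ shows that $K\,\mathbb E_Q\|\nabla\eta\|$ is bounded below by a positive absolute constant.

Now $K=O(D^{-1/4})$ and $\mathcal A\ge\frac12\mathbb E_Q\|\nabla\eta\|$. Rescaling to unit variance changes $\mathcal A$ by a factor of at most $\sqrt2$. Therefore $\mathcal A\ge cD^{1/4}$. ∎
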